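\documentclass[preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Mp}{M_{\rm Pl}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{A universal floor on the collapse threshold of self-interacting fermionic dark matter inside old neutron stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Old neutron stars (NS) have been used to exclude self-attracting fermionic dark matter (DM), on the grounds that a small captured cloud loses its equilibrium and becomes a black hole. Gresham and Zurek disputed this. From numerical examples they conjectured that no self-interaction lowers the maximum particle number and mass below about $0.1\,\Mp^3/m_\chi^3$ and $0.1\,\Mp^3/m_\chi^2$. We prove both bounds, with the constant $0.1$, for mean-field matter in spherically symmetric general relativity. The proof allows any number of scalar mediators, any non-negative potential, any field dependence of the fermion mass and any contact repulsion, and it keeps the scalar gradients. Below the floor there is always a regular static solution that is a local minimum of the mass. Inside a NS with its baryons held fixed, the constant becomes $0.06$. The DM captured by a nearby 5-Gyr-old star therefore has a stable equilibrium for $m_\chi$ up to $4\times10^6$ GeV, whatever the cross section and the isospin violation. For a pure Yukawa force with a sub-GeV mediator and $10^{-4}\le\alpha_\chi\le1$, this extends to $10^{16}$ GeV.
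\end{abstract}
\maketitle

\section{Introduction}

The particle nature of dark matter (DM) is unknown, and compact stars test it in ways that laboratories cannot. A halo particle that scatters inside a neutron star (NS) can be trapped and sink to the center. If DM is asymmetric, the trapped population keeps growing and may form a black hole (BH) that destroys the host. The existence of old NS then constrains DM \cite{Goldman,McDermott,Garani}.

Free fermions of mass $m_\chi$ collapse only when their number is of order $(\Mp/m_\chi)^3$, so only very heavy ones are constrained \cite{Garani,Robles}. References~\cite{Kouvaris,Bramante} argued from the virial equation that an attractive potential $-\alpha_\chi e^{-m_\phi r}/r$ lowers this number by many orders of magnitude. Lin and Lin \cite{Lin} combined that criterion with an isospin-violating capture rate and obtained enlarged exclusion regions.

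Gresham and Zurek \cite{GZ} pointed out that the virial treatment fails at high density, where the scalar field reduces the fermion mass and the attraction saturates. They solved the stellar structure equations numerically for a Yukawa model and conjectured that
\begin{equation}
N_{\max}\gtrsim0.1\,\Mp^3/m_\chi^3,\qquad M_{\max}\gtrsim0.1\,\Mp^3/m_\chi^2
\label{eq:conj}
\end{equation}
for spin-1/2 DM with general self-interactions. On this basis they argued that DM lighter than about $10^6$ GeV cannot destroy a NS. Their calculation takes the mean fields to be locally uniform, which fails when the force range is comparable to the size of the core. Pairing was later found not to change their conclusion \cite{GTV}. Field gradients have been included for particular potentials \cite{LeePang,DelGrosso,Lu}. To our knowledge Eq.~(\ref{eq:conj}) has remained unproved, even for uniform fields.

In this work we prove Eq.~(\ref{eq:conj}) for arbitrary scalar interactions, gradients included, and extend it to a core inside a NS. We use the classical principle that a stable star minimizes its mass at fixed particle number \cite{HTWW}. Such minimization has also been studied for collisionless matter \cite{Wolansky,AK}, where a main difficulty is to show that the minimizer is a static solution. Our new steps address this difficulty. Cutting out the center of a minimizer bounds the energy per particle inside every sphere. Combined with the exclusion principle, this gives a monotone quantity that limits the compactness at all radii.

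We use $\hbar=c=1$ and $G=\Mp^{-2}$. Section~\ref{sec:model} defines the class of models, and Sec.~\ref{sec:accretion} describes the accreted DM. The main theorem is stated and proved in Sec.~\ref{sec:BH} and applied to NS limits in Sec.~\ref{sec:sens}. Section~\ref{sec:summary} is a summary.

\section{Phenomenological framework\label{sec:model}}

\subsection{DM self-interaction}

Consider $f$ Dirac fermions that share one conserved number, coupled to canonically normalized real scalars $\phi=(\phi_1,\dots,\phi_d)$. The fermion masses $m_i(\phi)$ and the potential $V(\phi)\ge0$ are arbitrary $C^1$ functions, with $V(0)=0$ and $m_\chi\equiv\min_i|m_i(0)|>0$. Vector exchange is allowed as a contact repulsion of $C^1$ strength $G_V(\phi)\ge0$. The fermions are treated in the Thomas--Fermi approximation at zero temperature. The energy density is then $\rho(n,\phi)+\frac12|\nabla\phi|^2$, with
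\begin{equation}
\rho(n,\phi)=\rho_F\big(n;m_i(\phi)\big)+\tfrac12G_V(\phi)n^2+V(\phi).
\label{eq:rho}
\end{equation}
Here $n$ is the number density and $\rho_F$ is the energy density of the ideal Fermi gas.

The pure Yukawa force has $f=d=1$, $m=m_\chi-g_s\phi$, $V=m_\phi^2\phi^2/2$, $G_V=0$ and $g_s^2=4\pi\alpha_\chi$. The dark Higgs model of Ref.~\cite{Lin}, in the scalar-dominated limit used there, has $f=2$ and a quartic $V$.

Massless fermions have energy density $\kappa n^{4/3}$, where $\kappa=\frac34(3\pi^2/f)^{1/3}$. We need only the following properties of $\rho$, which are checked in Appendix~\ref{app:model}.
\begin{itemize}
\item[(H1)] $\rho$ is $C^1$, and it is convex and non-decreasing in $n$.
\item[(H2)] $\rho\ge\kappa n^{4/3}$ and $n\,\partial_n\rho\le2\rho-\frac23\kappa n^{4/3}$.
\item[(H3)] $\rho(n,0)=m_\chi n+o(n^{4/3})$ as $n\to0$, and $\liminf_{\phi\to0}\inf_{n>0}\rho/n\ge m_\chi$.
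\end{itemize}
By (H2), $(\rho-\kappa n^{4/3})/n^2$ is non-increasing in $n$. Since $\lambda^{4/3}\le1+\frac23(\lambda^2-1)$, we obtain for $\lambda\ge1$
\begin{equation}
\rho(\lambda n,\phi)\le\rho(n,\phi)+(\lambda^2-1)\left[\rho(n,\phi)-\tfrac13\kappa n^{4/3}\right].
\label{eq:compress}
\end{equation}

\subsection{DM-baryon interaction}

Let $\varepsilon_n$ and $\varepsilon_p$ be the couplings to neutrons and protons, so that $\sigma_{\chi p}=(\varepsilon_p/\varepsilon_n)^2\sigma_{\chi n}$. As in Ref.~\cite{Lin}, this interaction captures and cools the DM but is left out of the equilibrium problem. Isospin violation thus affects only the captured number $N$.

\section{Accretion of dark matter onto a neutron star\label{sec:accretion}}

\subsection{Maximal captured mass}

A star of mass $M_*$, radius $R_*$ and age $t$ captures at most the particles that hit it \cite{Goldman,GZ}. For a Maxwellian halo of density $\rho_{\rm DM}$ and dispersion $\bar v$,
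\begin{equation}
Nm_\chi\le\pi R_*^2\,\frac{2GM_*}{R_*-2GM_*}\sqrt{\frac6\pi}\,\frac{\rho_{\rm DM}t}{\bar v}\simeq6.4\times10^{42}\ {\rm GeV}.
\label{eq:capture}
\end{equation}
The number refers to $M_*=1.4M_\odot$, $R_*=12$ km and the benchmark of Ref.~\cite{Lin}: $\rho_{\rm DM}=0.3$ GeV cm$^{-3}$, $\bar v=220$ km s$^{-1}$ and $t=5$ Gyr. The bound holds for all $\sigma_{\chi n}$ and $\varepsilon_n/\varepsilon_p$.

\subsection{Mass of the dark core}

Let the unperturbed star have metric $-W^2dt^2+dr^2/s^2+r^2d\Omega^2$, with $s^2=1-2GM_b(r)/r$, energy density $\rho_b$ and pressure $P_b$. We use its enclosed proper volume $v$ as radial coordinate, write a prime for $d/dv$, and define
\begin{equation}
A=4\pi r^2,\qquad\ell=rWs,\qquad W_c=W|_{r=0}.
\end{equation}
Let $\cN(v)$ be the enclosed DM number and $\nu=\cN'$.

An additional enclosed mass $\Delta M$ changes $s$ to $sS$, where $S^2=1-2G\Delta M/(rs^2)$. The DM density is then $n=S\nu$. We hold the baryon number inside each radius fixed and keep the change of $\rho_b$ to first order, $\delta\rho_b=\frac12(S^2-1)(\rho_b+P_b)$. The background obeys $d\ln(W/s)/dr=4\pi Gr(\rho_b+P_b)/s^2$. The $tt$ Einstein equation for $M\equiv(W/s)\Delta M$ therefore becomes
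\begin{equation}
M'=F(v,M)\equiv W\left[\rho(S\nu,\phi)+\tfrac12S^2A^2|\phi'|^2\right],\qquad S^2=1-x,\qquad x=\frac{2GM}{\ell},
\label{eq:mass}
\end{equation}
with $M(0)=0$. The mass added to the star is $M(\infty)$, and $x$ is the compactness of the DM. Its self-gravity is treated nonlinearly. For isolated DM we have $W=s=1$ and $\ell=r$. Equation~(\ref{eq:mass}) is then exact, and $M(\infty)$ is the ADM mass.

We assume that the background is asymptotically flat and that, for some $a\ge0$,
\begin{equation}
0\le\frac{d\ln W}{d\ln v}\le a,\qquad0<\frac{d\ln A}{d\ln v}\le1,\qquad0<\frac{d\ln\ell}{d\ln v}\le1.
\label{eq:host}
\end{equation}
Flat space has $a=0$. Appendix~\ref{app:model} gives conditions under which a NS has $a=1/4$.

\section{Black hole formation in a neutron star\label{sec:BH}}

\subsection{Criterion for a stable ground state}

A \emph{configuration} is a pair $(\nu,\phi)$ with $\nu\ge0$ and $\phi(\infty)=0$, for which $F$ evaluated at $S=1$ is integrable. A \emph{stable ground state} is a static solution, regular at the center and with $\sup x<2/5$, that minimizes $M(\infty)$ among all configurations with the same $N$ and $x\le2/5$. In particular, it satisfies the energy criterion for radial stability \cite{HTWW}.

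To construct one, we temporarily replace $S$ in Eq.~(\ref{eq:mass}) by
\begin{equation}
S^2=\max(1-x,\,3/5).
\label{eq:trunc}
\end{equation}
This changes nothing where $x\le2/5$. Now $F$ is continuous and non-increasing in $M$, and by Eq.~(\ref{eq:compress}) it varies with $M$ by at most a factor $5/3$. Hence every configuration has a unique mass function. There is also a comparison principle: if $\hat M\ge0$ and
\begin{equation}
\hat M(v_2)-\hat M(v_1)\ge\int_{v_1}^{v_2}F(v,\hat M)\,dv\quad\text{for all }0<v_1<v_2,
\label{eq:comp}
\end{equation}
then $\hat M\ge M$. Indeed, wherever $M>\hat M$, the function $M$ grows no faster than $\hat M$.

Let $E=E(N)$ be the infimum of $M(\infty)$ over all configurations with $N$ particles, using Eq.~(\ref{eq:trunc}). Define
\begin{equation}
p=(1+a)\frac EN,\qquad\ell_*=6GE,\qquad\Xi=\sup_{\ell\le\ell_*}\frac{dv/d\ell}{4\pi\ell^2W^3}.
\end{equation}
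In flat space $\Xi=1$.

\begin{theorem}\label{thm}
Assume (H1)--(H3) and Eq.~(\ref{eq:host}). If
\begin{equation}
p<m_\chi\qquad\text{and}\qquad\sqrt{f\Xi}\;p^2E\le\tfrac1{10}\Mp^3,
\label{eq:criterion}
\end{equation}
then a stable ground state with $N$ particles exists. It has mass $E$, and $x<0.395$ everywhere.
\end{theorem}

Any upper bound on $E$ can be used to verify Eq.~(\ref{eq:criterion}). One such bound is the energy of a trial configuration computed without self-gravity.

\subsection{Energy released by removing particles}

\begin{lemma}\label{lem:dilate}
$E(\Lambda N)\le\Lambda^{1+a}E(N)$ for $\Lambda\ge1$. Consequently, for $0\le N_0\le N$,
\begin{equation}
E(N-N_0)\ge E(N)-pN_0.
\label{eq:price}
\end{equation}
\end{lemma}

\pf Given a configuration, take $\nu(v/\Lambda)$ and $\phi(v/\Lambda)$, which carry $\Lambda N$ particles. Put $\hat M(v)=\Lambda^{1+a}M(v/\Lambda)$. By Eq.~(\ref{eq:host}), passing from $v$ to $\Lambda v$ multiplies $W$ by at most $\Lambda^a$, and $A$ and $\ell$ by at most $\Lambda$. Thus $2G\hat M/\ell$ at $\Lambda v$ is at least $x(v)$, and the new $F$ at $(\Lambda v,\hat M)$ is at most $\Lambda^aM'(v)=\hat M'(\Lambda v)$. Comparison gives the first claim. The second follows from $(1-N_0/N)^{1+a}\ge1-(1+a)N_0/N$. \epf

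\begin{lemma}\label{lem:exist}
If $p<m_\chi$, the infimum $E$ is attained.
\end{lemma}

The proof is in Appendix~\ref{app:exist}. From now on we fix a minimizer. Let $M_P$ be the part of its mass that is forced by the exclusion principle, and let $w$ be a weight with $w(\infty)=1$, defined by
\begin{equation}
M_P'=W\kappa(S\nu)^{4/3}\le M',\qquad\frac{w'}{w}=\frac{2G}{\ell S^2}\left(M'-\tfrac13M_P'\right).
\label{eq:w}
\end{equation}

\begin{lemma}\label{lem:cut}
If $x\le2/5$ on $[v_1,\infty)$, then $w(v_1)M(v_1)\le p\,\cN(v_1)$.
\end{lemma}

\pf Cut out the region $v<v_1$ and slide the rest inward, obtaining $\nu(v+v_1)$ and $\phi(v+v_1)$. This configuration has $N-\cN(v_1)$ particles. For $v\ge v_1$ let $\delta(v)=M(v_1)w(v_1)/w(v)$, so that $0\le\delta\le M$.

Replacing $M$ by $M-\delta$ multiplies $S^2$ by $\lambda^2=1+2G\delta/(\ell S^2)$. By Eq.~(\ref{eq:compress}),
\begin{equation}
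F(v,M-\delta)\le M'+(\lambda^2-1)\left(M'-\tfrac13M_P'\right)=M'+\delta\,\frac{w'}{w}=(M-\delta)'.
\end{equation}
Sliding inward does not increase $W$, $A$ or $\ell$, and so does not increase $F$. Hence $(M-\delta)(v+v_1)$ satisfies Eq.~(\ref{eq:comp}) for the new configuration, and
\begin{equation}
E\big(N-\cN(v_1)\big)\le E-\delta(\infty)=E-w(v_1)M(v_1).
\end{equation}
The claim now follows from Eq.~(\ref{eq:price}). \epf

The scalar field is carried along with the matter, so the cut requires no information about $V$ or $m_i$.

\subsection{Bound from the exclusion principle}

We now use $\ell$ as coordinate and write a dot for $d/d\ell$. Where $M>0$, define
\begin{equation}
B=C\,(M\ell)^{3/4}\gamma(x),\qquad C^4=\frac{4\pi\Xi}{3\kappa^3}=\frac{256f\Xi}{243\pi},\qquad D=\frac{\cN}{B}.
\end{equation}
Here $\gamma=(1-x)^{-1/3}$ for $x\le2/5$, continued as $(5/3)^{1/3}(5x/2)^{2/9}$ for larger $x$. Put
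\begin{equation}
u=\frac43\frac{d\ln\gamma}{d\ln x}=\begin{cases}\dfrac{4x}{9(1-x)},&x\le2/5,\\[6pt]8/27,&x\ge2/5,\end{cases}\qquad\tau=\tfrac34(1+u)\in\left[\tfrac34,1\right).
\end{equation}

\begin{lemma}\label{lem:pauli}
For $\ell\le\ell_*$ we have $D\le1$, and where $D>0$,
\begin{equation}
M\,\frac{\dot D}{D}\le\tau\left(D^{-4/3}\dot M_P-\dot M\right).
\label{eq:D}
\end{equation}
\end{lemma}

\pf We first show that
\begin{equation}
(1-u)(1+u)^3\gamma^4S^4\ge1.
\label{eq:calib}
\end{equation}
For $x\le2/5$, using $u\le8/27$,
\[
(\gamma S)^{-4}=\left(1+\tfrac94u\right)^{2/3}\le1+\tfrac32u\le1+2u-2u^3-u^4=(1-u)(1+u)^3.
\]
For larger $x$, $u$ and $S$ are constant while $\gamma$ increases.

The definitions of $M_P$ and $\Xi$ give $(S\dot\cN)^4\le3C^4\ell^2\dot M_P^3$. With Eq.~(\ref{eq:calib}), this implies
\begin{equation}
\dot\cN\le B\,X^{1/4}Y^{3/4},\qquad X=\frac{3(1-u)}{\ell},\qquad Y=(1+u)\frac{\dot M_P}{M}.
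\end{equation}
Direct differentiation gives $\dot B/B=X/4+\tau\dot M/M$. The inequality of arithmetic and geometric means then yields $\dot\cN\le\dot B$. Since $\cN=0$ where $M=0$, we obtain $D\le1$. The same inequality gives
\[
\dot\cN/\cN\le X^{1/4}(D^{-4/3}Y)^{3/4}\le X/4+\tau D^{-4/3}\dot M_P/M.
\]
Subtracting $\dot B/B$ proves Eq.~(\ref{eq:D}). \epf

At fixed $x$ the bound reads $\cN\lesssim(M/\Mp)^{3/2}$, the scaling known for the entropy of self-gravitating radiation \cite{SWZ}.

\subsection{Proof of Theorem~\ref{thm}}

Define
\begin{equation}
H=(2G)^{3/2}C^2p^2\frac{M}{w^2},\qquad L=\frac{H}{\max(D,15/16)},\qquad h(x)=x^{3/2}(1-x)^{2/3}.
\end{equation}
The function $h$ increases on $[0,2/5]$, with $h(0.33)>0.145$ and $h(0.395)>0.177$. Equation~(\ref{eq:criterion}) gives
\begin{equation}
H(\infty)\le\frac{2^{3/2}\cdot16}{10\sqrt{243\pi}}<0.164.
\end{equation}
Where $x\le2/5$, Eq.~(\ref{eq:w}) gives
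\begin{equation}
M\frac{\dot H}{H}=(1-\beta)(\dot M-\dot M_P)+\left(1-\tfrac23\beta\right)\dot M_P,\qquad\beta=\frac{2x}{1-x}\le\frac43.
\label{eq:H}
\end{equation}

For $\ell\ge\ell_*$ we have $x\le1/3$ and $\beta\le1$, so $H$ is non-decreasing there. If $M(\ell_*)=0$, then $x\le1/3$ everywhere. Otherwise $L(\ell_*)<0.175$, and we let $I=(\ell_0,\ell_*]$ be the largest interval on which $M>0$, $x<2/5$ and $L<0.175$.

On $I$, Lemma~\ref{lem:cut} reads $wM\le pDB$. Substituting $\ell=2GM/x$ and squaring, we find
\begin{equation}
h(x)\le D^2H\le L,
\label{eq:h}
\end{equation}
where the last step uses $D\le1$. We claim that almost everywhere on $I$
\begin{equation}
\frac{\dot L}{L}\ge\frac1{100}\frac{\dot M}{M}.
\label{eq:mono}
\end{equation}
There are two cases.
\begin{enumerate}
\item \emph{$D\le15/16$.} Then $h(x)\le D^2H\le(15/16)^3L<0.145$. Hence $x<0.33$ and $1-\beta>0.01$. Since $L=16H/15$ on this set, Eq.~(\ref{eq:H}) gives the claim.
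\item \emph{$D>15/16$.} Then $L=H/D$, and Eqs.~(\ref{eq:D}) and (\ref{eq:H}) give
\begin{equation}
M\frac{\dot L}{L}\ge(1-\beta+\tau)(\dot M-\dot M_P)+\left[1-\tfrac23\beta-\tau(D^{-4/3}-1)\right]\dot M_P.
\end{equation}
The first coefficient is at least $5/12$. As $D^{-4/3}-1<0.09$, the second exceeds $1/9-0.09>0.02$. The claim follows.
\end{enumerate}

Thus $L\le L(\ell_*)<0.175$ throughout $I$, and Eq.~(\ref{eq:h}) gives $h(x)<0.175$. Neither $L=0.175$ nor $x=2/5$ can occur at $\ell_0$, so $I$ extends inward until $M=0$. We conclude that $x<0.395$ everywhere.

The modification (\ref{eq:trunc}) is therefore inactive, and the minimizer is an interior minimizer of the true mass. Appendix~\ref{app:exist} shows that it is a regular static solution. This completes the proof. \epf

\subsection{Isolated dark stars}

\begin{corollary}\label{cor:GZ}
Isolated DM obeying (H1)--(H3) has a stable ground state whenever $\sqrt f\,E^3\le\Mp^3N^2/10$. In particular, there is one for every particle number $N$, and one for every mass $M$, in the ranges
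\begin{equation}
0<N\le\frac{0.1}{\sqrt f}\frac{\Mp^3}{m_\chi^3},\qquad0<M\le\frac{0.1}{\sqrt f}\frac{\Mp^3}{m_\chi^2}.
\end{equation}
\end{corollary}

\pf Here $a=0$ and $\Xi=1$. By (H3), a uniform ball of large radius $R$ with $\phi=0$ has mass $Nm_\chi-\frac35GN^2m_\chi^2/R+o(1/R)$. Hence $p=E/N<m_\chi$, and Theorem~\ref{thm} gives the first statement. Since $E^3/N^2<Em_\chi^2<Nm_\chi^3$, it applies whenever $N$ or $E$ lies in the stated range.

It remains to show that $E(N)$ takes every positive value. It is non-decreasing, since lowering $\nu$ lowers $F$. It is then continuous by Lemma~\ref{lem:dilate}, and it tends to zero with $N$. Suppose it were bounded. By Eq.~(\ref{eq:decay}) below, $\phi$ and $x$ would be uniformly small outside a fixed volume, and (H3) would bound the number of particles there. The number inside is bounded by $\rho\ge\kappa n^{4/3}$ and H\"older's inequality. This is impossible as $N\to\infty$. \epf

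For $f=1$ this is the conjecture (\ref{eq:conj}). The constant cannot be improved by much, since Ref.~\cite{GZ} finds a model with $N_{\max}\simeq0.24\,\Mp^3/m_\chi^3$.

\section{Neutron star sensitivities\label{sec:sens}}

\subsection{Arbitrary self-interactions}

Take a star with $W_c\le3/4$ that satisfies
\begin{equation}
\frac{2GM_b}{r}\le\frac12,\qquad0\le8\pi Gr^2P_b\le\frac14,\qquad0\le4\pi Gr^2(\rho_b-P_b)<1.
\label{eq:star}
\end{equation}
A uniform-density star with the parameters of Eq.~(\ref{eq:capture}) is an example. We may then set $a=1/4$.

Let $Nm_\chi\le10^{43}$ GeV, $m_\chi\ge0.1$ GeV and $G_V(0)\le10^5$ GeV$^{-2}$. As a trial state, spread the DM uniformly over the central 100 m with $\phi=0$. Its Fermi momentum is below $0.02\,m_\chi$, and at NS densities $W/W_c-1<10^{-4}$ in that region. Hence $E\le1.001\,W_cNm_\chi$ and $p<m_\chi$. Moreover $\ell_*<10^{-8}$ cm, so Eq.~(\ref{eq:Xi}) gives $\Xi=W_c^{-6}$ with negligible error.

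The factors of $W_c$ cancel in Eq.~(\ref{eq:criterion}), and a stable ground state exists for
\begin{equation}
N\le\frac{0.06}{\sqrt f}\frac{\Mp^3}{m_\chi^3}.
\label{eq:NSfloor}
\end{equation}
By Eq.~(\ref{eq:capture}), this holds throughout the life of the benchmark star if
\begin{equation}
m_\chi\le4\times10^6\,f^{-1/4}\ {\rm GeV}.
\label{eq:reach}
\end{equation}
The result is independent of $V$, $\alpha_\chi$, $m_\phi$, $\sigma_{\chi n}$ and $\varepsilon_n/\varepsilon_p$. At $m_\chi=1$ TeV the floor exceeds the largest possible captured number by a factor of $10^7$.

In the mass range (\ref{eq:reach}), the loss of equilibrium assumed in Refs.~\cite{Kouvaris,Bramante,Lin} therefore does not occur for such a star. The critical numbers found there may mark the condensation of the cloud into a dense bound state, but they do not establish BH formation.

Isospin violation matters only above this range. With the geometric cross sections quoted in Ref.~\cite{Lin}, the captured fraction is at most roughly $\sigma_{\rm eff}/10^{-45}\,{\rm cm}^2$, where $\sigma_{\rm eff}=\sigma_{\chi n}[1+(\varepsilon_p/\varepsilon_n)^2/35]$. As an estimate, the limit (\ref{eq:reach}) then rises by the factor $\max(1,10^{-45}\,{\rm cm}^2/\sigma_{\rm eff})^{1/2}$.

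\subsection{Pure Yukawa interaction}

The criterion (\ref{eq:criterion}) involves the actual energy per particle, so strong binding raises the floor. This was noticed for uniform fields in Ref.~\cite{GZ}. We can now bound the effect at any force range.

Fill a ball of radius $R$ uniformly. Set $\phi=\phi_0\equiv m_\chi/g_s$ inside, which makes the fermions massless, and $\phi=\phi_0(R/r)e^{-m_\phi(r-R)}$ outside. When the star is uniform on this scale,
\begin{equation}
\frac{E}{W_c}\le\frac34\left(\frac{9\pi}4\right)^{1/3}\frac{N^{4/3}}R+2\pi\phi_0^2R\left(1+m_\phi R+\tfrac13m_\phi^2R^2\right).
\end{equation}
The last bracket is at most $\frac32+\frac56m_\phi^2R^2$. Balance the Fermi term against each of these two terms separately, and choose the smaller of the two radii. This gives
\begin{equation}
\frac{E}{W_cN^{2/3}}\le7.4\,\phi_0+3.5\,(\phi_0m_\phi)^{1/2}N^{1/3}.
\end{equation}
Theorem~\ref{thm} applies if the right side is at most $0.4\,\Mp\simeq4.9\times10^{18}$ GeV.

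Let $10^{-4}\le\alpha_\chi\le1$, $1\ {\rm eV}\le m_\phi\le1$ GeV and $m_\chi\ge4\times10^6$ GeV, with $N$ bounded by Eq.~(\ref{eq:capture}). The trial state is then smaller than a centimeter. For $m_\chi\le10^{16}$ GeV the right side is below $3.8\times10^{18}$ GeV. Together with Eq.~(\ref{eq:reach}), this gives a stable ground state for
\begin{equation}
0.1\ {\rm GeV}\le m_\chi\le10^{16}\ {\rm GeV}.
\end{equation}
For these couplings, which include all three values of $\alpha_\chi$ used in Ref.~\cite{Lin}, even the collapse criterion for heavy free fermions \cite{Garani,Robles} does not carry over. This extension requires the quartic coupling to be negligible. Equation~(\ref{eq:reach}) does not.

\subsection{Range of validity}

Theorem~\ref{thm} concerns cold, spherical, mean-field equilibria, with the baryons of the host held fixed. It does not cover long-range vector fields, or potentials that dip below the vacuum energy. It also does not prove that a contracting cloud relaxes to the ground state. Rapid infall can carry a star across an energy barrier, as found near the maximum NS mass in Ref.~\cite{Saha}.

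Lemma~\ref{lem:pauli} does restrict such an event. It uses only that the energy density is at least $\kappa n^{4/3}$, which the exclusion principle guarantees on any time slice, whatever the velocities. Consider an isolated spherical cloud of mass at most $Nm_\chi$. The first sphere to reach $x=2/5$ contains at most $B\le3.1f^{1/4}(Nm_\chi/\Mp)^{3/2}$ particles. For $m_\chi=1$ TeV and $N$ as in Eq.~(\ref{eq:capture}), this is about $2\times10^{-4}$ of the cloud. A BH would thus have to start from energy focused onto a small fraction of the particles, a possibility we have not excluded.

\section{Summary\label{sec:summary}}

We have proved the floor conjectured by Gresham and Zurek on the maximum number and mass of self-interacting fermionic DM, for arbitrary scalar interactions and contact repulsion. The proof includes the scalar gradients, which their calculation omitted. For a single fermion species, any configuration with energy at most $10^{-1/3}\Mp N^{2/3}$ guarantees that a stable ground state with $N$ particles exists.

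Inside a NS the floor is given by Eq.~(\ref{eq:NSfloor}). It replaces the virial collapse criterion behind the limits of Ref.~\cite{Lin}. Isospin violation can increase the capture rate, but below a few PeV it cannot bring a nearby star to this floor. For a pure Yukawa force, the attraction protects the star up to far larger DM masses.

\appendix

\section{Model details\label{app:model}}

\emph{Dark sector.} The ideal gas energy $\rho_F$ is $C^1$ in $n$ and the $m_i$, and it is convex and increasing in $n$. This gives (H1). It obeys $\rho_F\ge\kappa n^{4/3}$, and its pressure is at most $\rho_F/3$. Thus
\begin{equation}
n\,\partial_n\rho\le\tfrac43\rho_F+G_Vn^2\le2\rho-\tfrac23\rho_F,
\end{equation}
which gives (H2). Finally, $\rho(n,0)=m_\chi n+O(n^{5/3})$ and $\rho\ge n\min_i|m_i(\phi)|$ give (H3).

The uniform-field equations of state of Ref.~\cite{GZ} are covered as the case with no scalar variable. They follow from Eq.~(\ref{eq:rho}) by minimizing over $\phi$ and applying the Maxwell construction. The first step preserves (H2) because $d\rho/dn=\partial_n\rho$ at a minimum. The second preserves it because $\rho$ and $2\rho-n\,d\rho/dn$ are linear in $n$ along a coexistence segment, while $n^{4/3}$ is convex. For self-bound matter, $m_\chi$ in (H3) is replaced by the smaller saturation energy per particle, which only raises the floor.

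\emph{Host star.} Write $\zeta=4\pi Gr^2(\rho_b-P_b)$. The Einstein equations give
\begin{equation}
\frac{d\ln W}{d\ln r}=\frac{2GM_b/r+8\pi Gr^2P_b}{2s^2},\qquad\frac{d\ln\ell}{d\ln r}=\frac{1-\zeta}{s^2}.
\end{equation}
Under Eq.~(\ref{eq:star}) we have $s^2\ge1/2$. Hence $v\le\sqrt2\,(4\pi r^3/3)$ and $d\ln r/d\ln v\le\sqrt2\,s/3$. The three logarithmic derivatives in Eq.~(\ref{eq:host}) are then at most $1/4$, $2\sqrt2/3$ and $2/3$. The same formulas give
\begin{equation}
\frac{dv/d\ell}{4\pi\ell^2W^3}=\frac{1}{W^6s^2(1-\zeta)}.
\label{eq:Xi}
\end{equation}

\section{Existence and regularity of the minimizer\label{app:exist}}

\emph{Proof of Lemma~\ref{lem:exist}.} Take a minimizing sequence $(\nu_j,\phi_j)$ with mass functions $M_j$. Since $W\ge W_c$ and $S^2\ge3/5$, the $\nu_j$ are bounded in $L^{4/3}$ and the $A\phi_j'$ are bounded in $L^2$. The Cauchy--Schwarz inequality gives
\begin{equation}
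|\phi_j(v)|^2\le\frac{10\,M_j(\infty)}{3W_c}\int_v^\infty\frac{d\tilde v}{A^2},
\label{eq:decay}
\end{equation}
so $\phi_j$ vanishes at infinity uniformly in $j$.

Along a subsequence, $\nu_j\to\nu$ and $A\phi_j'\to A\phi'$ weakly, and $\phi_j\to\phi$ locally uniformly on $(0,\infty)$. By Helly's theorem we may also assume that $M_j\to\bar M$ pointwise. Then $S_j$ converges boundedly to $\bar S=S(v,\bar M)$, so $S_j\nu_j\to\bar S\nu$ and $S_jA\phi_j'\to\bar SA\phi'$ weakly.

We use the following theorem \cite{Ioffe}. If $J(v,y,z)\ge0$ is continuous, and convex in $z$, then its integral over a bounded interval is lower semicontinuous under uniform convergence of $y$ and weak $L^1$ convergence of $z$. With $y=\phi$ and $z=(S\nu,SA\phi')$, it shows that $\bar M$ satisfies Eq.~(\ref{eq:comp}) for the limit configuration. The mass function $M$ of the limit therefore obeys $M\le\bar M$.

Loss of particles to infinity is excluded by a standard subadditivity argument \cite{Lions}. Let $N'=\int\nu\,dv\le N$. At large $v$ we have $W\to1$, $S_j\to1$ and $\phi_j\to0$ uniformly in $j$. By (H3), each of the $N-N'$ escaping particles carries energy at least $m_\chi$ in the limit. With Eq.~(\ref{eq:price}),
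\begin{equation}
E\ge M(\infty)+m_\chi(N-N')\ge E(N')+m_\chi(N-N')\ge E+(m_\chi-p)(N-N').
\end{equation}
Hence $N'=N$ and $M(\infty)=E$. \epf

\emph{Field equations.} Since $x<0.395$, small variations supported away from the center do not activate Eq.~(\ref{eq:trunc}). Linearizing Eq.~(\ref{eq:mass}) gives $\delta M(\infty)=\int\omega\,\delta F\,dv$, where $\delta F$ is taken at fixed $M$ and
\begin{equation}
\frac{\omega'}{\omega}=-\frac{\partial F}{\partial M}=\frac{GW}{\ell S^2}\left(n\,\partial_n\rho+S^2A^2|\phi'|^2\right),\qquad\omega(\infty)=1.
\label{eq:omega}
\end{equation}
By (H2), $\omega\ge w$. Varying $\nu$ at fixed $N$, with (H2) controlling $n\,\partial_n\rho$, yields a constant $\mu$ such that
\begin{equation}
\omega WS\,\partial_n\rho=\mu\quad(\nu>0),\qquad\omega WS\,\partial_n\rho\ge\mu\quad(\nu=0).
\label{eq:tolman}
\end{equation}
Convexity gives $\partial_n\rho\ge\kappa n^{1/3}-\rho(0,\phi)/n$, so $n$ is locally bounded. We may then vary $\phi$ and obtain
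\begin{equation}
(\omega WS^2A^2\phi')'=\omega W\,\partial_\phi\rho.
\label{eq:scalar}
\end{equation}
With lapse $\omega WS$, Eq.~(\ref{eq:tolman}) is hydrostatic equilibrium and Eq.~(\ref{eq:scalar}) is the scalar field equation. Equations~(\ref{eq:mass}) and (\ref{eq:omega}) are the $tt$ and $rr$ Einstein equations. For isolated DM, the angular equation follows from the Bianchi identity.

\emph{Regularity at the center.} If $M$ vanishes near the center, that region is empty. Otherwise Eqs.~(\ref{eq:h}) and (\ref{eq:mono}) give $x=O(M^{1/150})$. Since $d\ln w\le x\,d\ln M/(1-x)$, it follows that $w(0)>0$. Lemmas~\ref{lem:cut} and \ref{lem:pauli} now give $M=O((M\ell)^{3/4})$, that is, $M=O(r^3)$.

The gradient energy inside $r$ is thus $O(r^3)$. By the Cauchy--Schwarz inequality, $\phi$ changes by $O(r)$ between $r/2$ and $r$, so it has a finite limit at the center. Equation~(\ref{eq:tolman}) then bounds $n$ up to $r=0$. Integrating Eq.~(\ref{eq:scalar}), where finite energy forces the integration constant to vanish, gives $d\phi/dr=O(r)$. The center is therefore regular.

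\end{document}
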